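\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\newcommand{\divg}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\title{Global existence of classical spherically symmetric solutions to the
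three-dimensional degenerate compressible Navier--Stokes equations
beyond the energy-critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the barotropic compressible Navier--Stokes equations in a
three-dimensional ball, with the no-slip condition, pressure proportional to
$\rho^\gamma$, and BD viscosities proportional to $\rho^\alpha$. Global
regularity for large spherically symmetric data has been known only for
$\gamma<6\alpha-3$, the range in which the energy and the BD entropy are
subcritical. For every $2/3<\alpha\le1$ we find $\eps_0>0$, depending on
$\alpha$ alone, such that all spherically symmetric data with positive density
generate global classical solutions whenever $1<\gamma<6\alpha-3+\eps_0$.
For the shallow-water viscosity this settles the critical case $\gamma=3$ and
an interval of supercritical exponents. The proof rests on a new a priori
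estimate, for the velocity and the effective velocity together, which is
stronger than the energy under scaling.
\end{abstract}
\tableofcontents

\section{Introduction}

Let $\Omega=B_R\subset\R^3$. We are concerned with the system
\begin{equation}\label{eq:model}
\left\{
\begin{aligned}
&\rho_t+\divg(\rho u)=0,\\
&\rho(u_t+u\cdot\nabla u)+\nabla P
=\divg(2\mu\,\mathbb Du)+\nabla(\lambda\divg u),
\end{aligned}
\right.
\end{equation}
where $\mathbb Du$ is the symmetric part of $\nabla u$ and
\begin{equation}\label{eq:laws}
P=\frac{\rho^\gamma}{\gamma},\qquad
\mu=\frac{\rho^\alpha}{2\alpha},\qquad
\lambda=\frac{\alpha-1}{\alpha}\rho^\alpha,\qquad
\gamma>1,\quad \frac23<\alpha\le1 .
\end{equation}
The viscosities obey the BD relation $\lambda=2(\rho\mu'-\mu)$, and
$\alpha>2/3$ means that the bulk viscosity is positive. Other positive
multiples of $P$ and of $(\mu,\lambda)$ reduce to \eqref{eq:laws} by rescaling
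$x$ and $t$. We prescribe
\begin{equation}\label{eq:data}
(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad u|_{\partial\Omega}=0.
\end{equation}

A spherically symmetric flow can focus at the center, and viscosity does not
always stop it. For constant viscosities, Merle, Rapha\"el, Rodnianski and
Szeftel \cite{MRRS} constructed smooth solutions whose density blows up in
finite time. Chen, Liu and Zhu \cite{CLZ} did the same for viscosities
proportional to $\rho^\alpha$, with $\alpha$ below a threshold smaller than
$1/2$. Both results concern $\gamma<1+2/\sqrt3$.

Under the BD relation there is a second entropy, found by Bresch, Desjardins
and Lin \cite{BDL,BD}, which controls a density gradient. It underlies the
compactness theorem of Mellet and Vasseur \cite{MV} and the spherically
symmetric weak solutions of Guo, Jiu and Xin \cite{GJX}. More recently it has
led to global classical solutions for large data. In two dimensions, radial
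solutions are global for $1/2<\alpha\le1$ and all $\gamma>1$
\cite{HMZ,CZZ1,GH}, and Huang, Lei and Meng \cite{HLM} extended this to flows
with swirl.

In three dimensions all these theories restrict $\gamma$. Huang, Meng and
Zhang \cite{HMZ} treated $0.686<\alpha<1$ and part of the interval
$1<\gamma<6\alpha-3$. The whole interval was reached by Lei \cite{Lei} for
$0.67661<\alpha<1$, in balls and in $\R^3$, and by Chen, Zhang and Zhu
\cite{CZZ2} for $7-2\sqrt{10}<\alpha<1$ in $\R^3$. At $\alpha=1$, the range
$1<\gamma<3$ was obtained by Chen, Zhang and Zhu \cite{CZZ1} in $\R^3$ and by
Gu and Huang \cite{GH} in a ball. See \cite{LL} for the large-time behavior.

The common bound $6\alpha-3$ comes from scaling. Put
\begin{equation}\label{eq:deltastar}
\theta=\frac{\gamma-1}2,\qquad \delta_*=\frac{2}{\gamma+1-2\alpha}.
\end{equation}
The equations are invariant under
\[
(\rho,u)(x,t)\longmapsto
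\bigl(\Lambda^{\delta_*}\rho,\ \Lambda^{\theta\delta_*}u\bigr)
\bigl(\Lambda x,\Lambda^{1+\theta\delta_*}t\bigr).
\]
This multiplies both the energy and the BD entropy by
$\Lambda^{(6\alpha-3-\gamma)\delta_*/2}$. When $\gamma>6\alpha-3$, a solution
concentrated at a small scale therefore carries very little of either
quantity, and these two bounds cannot exclude an implosion. To our knowledge,
global regularity for large data has been open for every
$\gamma\ge6\alpha-3$. We show that it persists on this line and beyond it.

\subsection{Notations and main result}

We consider solutions of the form $\rho=\rho(r,t)$, $u=U(r,t)x/r$, $r=|x|$.
We drop the factor $4\pi$ and write
\[
\int f\dd x=\int_0^Rf\,r^2\dd r,\qquad
\iint f=\int_0^T\!\!\int f\dd x\dd t,\qquad \dot f=f_t+Uf_r .
\]
The effective velocity is $v=Vx/r$, where
\begin{equation}\label{eq:V}
V=U+\rho^{\alpha-2}\rho_r .
\end{equation}
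We also use
\begin{equation}\label{eq:w}
\ell=\frac1\theta,\qquad c=\rho^\theta,\qquad w=\ell c,\qquad \Xi=|U|+w .
\end{equation}
Thus $c$ is the sound speed, $U\pm w$ are the Riemann invariants of the Euler
equations, and $\Xi$ is the local amplitude of the flow.

\begin{definition}[Global classical solutions]\label{def:classical}
A spherically symmetric solution of \eqref{eq:model}--\eqref{eq:data} with
$\rho>0$ on $\overline\Omega\times[0,T]$ is classical on $[0,T]$ if
\begin{gather*}
\rho\in C([0,T];H^3),\qquad
u\in C([0,T];H^3\cap H^1_0)\cap L^2(0,T;H^4),\\
\rho_t\in C([0,T];H^2),\quad
u_t\in L^\infty(0,T;H_0^1)\cap L^2(0,T;H^2),\quad u_{tt}\in L^2(0,T;L^2).
\end{gather*}
It is global if this holds for all $T>0$.
\end{definition}

\begin{theorem}\label{thm:main}
For every $2/3<\alpha\le1$ there exists $\eps_0=\eps_0(\alpha)>0$ with the
following property. Let
\begin{equation}\label{eq:range}
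1<\gamma<6\alpha-3+\eps_0,
\end{equation}
let $R>0$, and let $(\rho_0,u_0)\in H^3(\Omega)$ be spherically symmetric, with
$\min\rho_0>0$, $u_0|_{\partial\Omega}=0$ and
\begin{equation}\label{eq:compat}
\rho_0^{-1}\bigl[\divg(2\mu(\rho_0)\mathbb Du_0)
+\nabla(\lambda(\rho_0)\divg u_0)-\nabla P(\rho_0)\bigr]
-u_0\cdot\nabla u_0\in H^1_0 .
\end{equation}
Then \eqref{eq:model}--\eqref{eq:data} has a unique global classical solution.
In particular, $\rho$, $\rho^{-1}$, $u$ and $\nabla\rho$ are bounded on every
finite time interval.
\end{theorem}

\begin{remark}
The number $\eps_0$ depends neither on the data nor on $R$. Hence the theorem
gives fixed energy-supercritical systems for which all spherically symmetric
data are globally regular. For $\alpha=1$ it covers
$3\le\gamma<3+\eps_0$. It also covers all $\alpha$ down to the physical limit
$2/3$, that value excluded.
\end{remark}

\begin{remark}
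The value of $\eps_0$ given by the proof is small, and we have not computed
it. The theorem does not decide what happens for larger $\gamma$. Our bounds
depend on the length of the time interval.
\end{remark}

\subsection{Main ideas of the proof}

We start from the method of Huang, Lei and Meng \cite{HLM}. They treat $U$ and
$V$ as a coupled pair of scalar unknowns, exploit the sign of the singular
geometric terms, bound the pair by first-contact arguments, and control the
density through the enclosed mass. In Section \ref{sec:density} we adapt their
comparison to three dimensions. It gives regularity as soon as
$\rho\le Cr^{-\delta}$ for some $\delta<\delta_*$. The BD entropy provides such
a bound exactly when $\gamma<6\alpha-3$. To go further we prove
\begin{equation}\label{eq:goal}
\sup_{0\le t\le T}\int\rho\bigl(|U|^q+|V|^q+w^q\bigr)\dd x\le C(T),
\qquad q=2+\eps,
\end{equation}
with $\eps>0$ independent of the data.

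The usual test by $|U|^{q-2}U$, as in \cite{MV}, treats the pressure as a
force to be absorbed by viscosity. This is where subcriticality is needed. We
use instead the weak entropy $\rho h(\rho,U)$ of the Euler equations generated
by $|\xi|^q$ in the kinetic formula of Lions, Perthame and Tadmor \cite{LPT}.
Chen and Perepelitsa \cite{CP} bounded the viscous errors of such entropies by
the energy and BD dissipation, which is possible for generators of quadratic
growth. For $q>2$ we evaluate the same entropy on both members of the pair. The
sum $\rho h(\rho,U)+\rho h(\rho,V)$ has a coercive dissipation. Its only
remaining source is geometric, and is at most $C\eps\cS$, where
\[
\cS=\iint\frac{P\,\Xi^{q-1}}r .
\]

The main task is to bound $\cS$ by the left side of \eqref{eq:goal} and the
dissipation, with a constant independent of the data. The odd entropies of
\cite{LPT}, used up to the origin by Schrecker \cite{Sch}, bound the
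contribution of each dyadic shell. Summing over shells would lose a
logarithm, and with it any gain in $\gamma$. To avoid this loss we compare
$\Xi$ with $Y$, the value of $w$ at the mean density of the ball $B_r$. There
are three regions.

Where $|U|$ is smaller than $w$ by a fixed factor, the geometric term of an odd
entropy has a sign. Where $\Xi$ is comparable to $Y$, we weight a smoothed sign
function of the velocity by $Y^q$. This works because the enclosed mass is
transported, so that $Y$ increases along every incoming trajectory. Where
$\Xi\gg Y$, the flow is either cold or confined to thin shells. We control it
with two weights: $Y$ itself, and a slowly varying majorant of $Y$ in the
spirit of Tao's frequency envelopes \cite{Tao}. The estimates built on $Y$ are
related to the compensated integrability of Serre \cite{Serre}.

\section{Preliminary estimates}

We use the standard local theory for positive density; see \cite{CK} and its
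adaptation to \eqref{eq:laws} in \cite{HMZ}.

\begin{lemma}[Local existence]\label{lem:local}
For $\gamma>1$ and data as in Theorem \ref{thm:main}, there is a unique
classical solution on some interval $[0,T_0]$. Apart from the fixed parameters,
$T_0$ depends only on $\min\rho_0$ and $\|(\rho_0,u_0)\|_{H^3}$.
\end{lemma}

Let $T_*$ be the maximal existence time and let $0<T<T_*$. By Sobolev
embedding, $\rho$ and $u$ are $C^1$ in space, and $C^2$ for $r>0$. Moreover
$U=O(r)$ at the center and $V(0,t)=0$. With $\divg u=U_r+2U/r$, the equations
become $\dot\rho=-\rho\divg u$ and
\begin{equation}\label{eq:UV}
\rho\dot U+P_r=\mathcal V:=(\rho^\alpha\divg u)_r
-\frac2\alpha(\rho^\alpha)_r\frac Ur,\qquad
\rho\dot V+P_r=0 .
\end{equation}
The second equation follows from the first, because differentiation of the
continuity equation gives $\rho(\dot V-\dot U)=-\mathcal V$. Integration by
parts yields
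\begin{gather}
\int\mathcal V\varphi\dd x=R^2\rho^\alpha U_r\varphi\big|_{r=R}
-\int\rho^\alpha\mathcal B[U,\varphi]\dd x,\label{eq:weak}\\
\alpha\mathcal B[U,\varphi]=U_r\varphi_r+\frac{2U\varphi}{r^2}
-(1-\alpha)\Bigl(U_r+\frac{2U}r\Bigr)\Bigl(\varphi_r+\frac{2\varphi}r\Bigr).
\notag
\end{gather}
Since $|\nabla u|^2=U_r^2+2U^2/r^2\ge(\divg u)^2/3$, we have
\begin{equation}\label{eq:coercive}
\alpha\mathcal B[U,U]\ge(3\alpha-2)|\nabla u|^2 .
\end{equation}
We also note that
\begin{equation}\label{eq:wr}
w_r=\frac{c\rho_r}{\rho},\qquad \rho c\,(V-U)=\rho^\alpha w_r,\qquad
(V-U)P_r=\rho^\alpha w_r^2 .
\end{equation}

\begin{lemma}[Energy and BD entropy]\label{lem:basic}
The quantities $\int\rho(U^2+V^2)\dd x$ and $\rho(R,t)$ are bounded on
$[0,T_*)$. If $2\le q<3$ and $\int\rho(|U|^q+|V|^q)\dd x\le C_1$ at some time,
then at that time
\begin{equation}\label{eq:pointwise}
\rho\le C_2\,r^{-\delta_q},\qquad \delta_q=\frac{3-q}{1-q(1-\alpha)},
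\end{equation}
where $C_2$ depends only on $C_1$, the parameters and the data.
\end{lemma}

\begin{proof}
Testing the two equations in \eqref{eq:UV} by $U$ and $V$ gives
\[
\frac{\dd}{\dd t}\int\Bigl(\frac\rho2(U^2+V^2)+\frac{2P}{\gamma-1}\Bigr)\dd x
+\int\rho^\alpha\bigl(\mathcal B[U,U]+w_r^2\bigr)\dd x=0 .
\]
For $2\le q<3$ put $\beta=\alpha-1+1/q>0$. Then
$(\rho^\beta)_r=\beta\rho^{1/q}(V-U)$, and H\"older's inequality gives
\[
\int_r^R|(\rho^\beta)_s|\dd s\le
C\Bigl(\int\rho|V-U|^q\dd x\Bigr)^{1/q}r^{1-3/q}.
\]
By conservation of mass, the minimum of $\rho$ on $[R/2,R]$ is bounded.
Integrating from a minimum point proves \eqref{eq:pointwise}. The case $q=2$
bounds $\rho(R,t)$.
\end{proof}

Extend $\rho$ by zero for $r>R$, and define
\begin{equation}\label{eq:mean}
m(r,t)=\frac3{r^3}\int_0^r\rho s^2\dd s,\qquad Y=\ell m^\theta,\qquad
\tau=\frac\rho m=\Bigl(\frac wY\Bigr)^\ell .
\end{equation}
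The continuity equation gives
\begin{equation}\label{eq:Y}
\frac{\dot Y}Y=-\frac{3\theta U}r,\qquad
\frac{rY_r}Y=3\theta(\tau-1),\qquad
\frac{Y_t}Y=-\frac{3\theta\tau U}r .
\end{equation}
In particular $r^{3\theta}Y$ is nondecreasing in $r$, and $Y$ is independent of
$t$ for $r\ge R$.

\section{Entropy estimates for the two velocities}\label{sec:entropy}

Put $\gamma_*=6\alpha-3\in(1,3]$. In this section and the next we assume
\[
|\gamma-\gamma_*|\le\tfrac12(\gamma_*-1),\qquad q=2+\eps,\qquad
0<\eps\le\tfrac12 .
\]
In these two sections, \emph{$C$ and the constants implicit in $O(\cdot)$
depend on $\alpha$ only}. Further dependence is shown by a subscript. Define
\begin{gather*}
\cF(t)=\int\rho(\Xi^q+|V|^q)\dd x,\qquad
\cD(t)=\int\rho^\alpha\Xi^\eps\bigl(|\nabla u|^2+w_r^2\bigr)\dd x,\\
E=\sup_{t<T_*}\bigl(R^2Pw^{q-1}+R^2\rho^\alpha w^{q-1}
+R\rho^\alpha w^q\bigr)\big|_{r=R},\\
\cN=\sup_{0\le t\le T}\cF(t)+\int_0^T\cD(t)\dd t+(1+T)E .
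\end{gather*}
By Lemma \ref{lem:basic}, $E$ is bounded in terms of the data. All space-time
integrals below are finite, since the solution is classical on $[0,T]$.

\subsection{Hardy inequalities}

\begin{lemma}\label{lem:hardy}
At each time,
\begin{gather}
\int_0^\infty mY^{q+1}r\dd r\le3\int\frac{\rho Y^{q+1}}r\dd x,\qquad
\int_0^\infty mY^qr^2\dd r\le C\cF,\label{eq:hardy1}\\
\int\rho^\alpha\Xi^\eps\,\frac{\Xi^2+\tau^2w^2}{r^2}\dd x\le C(\cD+E).
\label{eq:hardy2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\beta>1$ and $j\in\{1,2\}$. Integrating $\partial_r(r^{j+1}m^\beta)$ and
using $rm_r=3(\rho-m)$, we get
\[
(3\beta-j-1)\int_0^\infty m^\beta r^j\dd r
=3\beta\int_0^R\rho m^{\beta-1}r^j\dd r .
\]
The choice $j=1$, $\beta=1+\theta(q+1)$ gives the first inequality in
\eqref{eq:hardy1}. The choice $j=2$, $\beta=1+\theta q$ and H\"older's
inequality give the second.

Next put $G=\rho^\alpha w^2\Xi^\eps$. Since $w\le\Xi$,
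\[
\int_0^R\Bigl(\frac{G_r^2}G+G\frac{\rho_r^2}{\rho^2}\Bigr)r^2\dd r\le C\cD .
\]
From $\int_0^RG\dd r=RG(R)-\int_0^RrG_r\dd r$ and Cauchy's inequality we obtain
$\int_0^RG\dd r\le C(\cD+E)$. The identity
$r\tau_r=\tau(r\rho_r/\rho+3-3\tau)$ gives
\[
3\int_0^RG\tau^2\dd r=\int_0^R\tau\Bigl(4G+rG\frac{\rho_r}\rho+rG_r\Bigr)\dd r
-RG\tau\big|_{r=R}.
\]
Hence $\int_0^RG\tau^2\dd r\le C(\cD+E)$ as well. Together with
$U^2/r^2\le|\nabla u|^2$, these two bounds prove \eqref{eq:hardy2}.
\end{proof}

\subsection{The sum of two entropies}

Let $\omega$ and $\omega_+$ be the probability densities on $(-1,1)$
proportional to $(1-s^2)^{(\ell-1)/2}$ and $(1-s^2)^{(\ell+1)/2}$. Both are even,
and their $L^2$ norms are at most $C$. With $\xi=U+sw$, write
\[
\av f=\int_{-1}^1f\,\omega\dd s,\qquad \av f_+=\int_{-1}^1f\,\omega_+\dd s .
\]
Note that $|\xi|\le\Xi$. An integration by parts in $s$ shows that, for
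$f=f(\xi)$,
\begin{equation}\label{eq:parts}
\av{sf}=\frac{w}{\ell+1}\av{(1-s^2)f'},\qquad
\rho c\av{sf}=P\av{f'}_+ .
\end{equation}
Given $\psi\in C^2(\R)$, put $h(\rho,U)=\av\psi$ and
$Q(\rho,U)=\rho c\av{s\psi}=P\av{\psi'}_+$. From \eqref{eq:parts} and
$\rho\partial_\rho w=c$ we obtain the entropy relations of \cite{LPT}:
\[
Q_U=\rho^2h_\rho=P\av{\psi''}_+,\qquad Q_\rho=P'(\rho)h_U .
\]
Consequently,
\begin{equation}\label{eq:euler}
-\int\bigl(\rho^2h_\rho\divg u+h_UP_r\bigr)\dd x
=-R^2Q\big|_{r=R}+\int\frac{2P}r\av{\psi'-U\psi''}_+\dd x .
\end{equation}

We need two elementary bounds, valid for both averages and all $U\in\R$,
$w>0$:
\begin{equation}\label{eq:avg}
\av{\Xi^\eps-|\xi|^\eps}\le C\eps\,\Xi^\eps,\qquad
|\av{s|\xi|^\eps}|\le C\eps\,w^\eps .
\end{equation}
For the first, use $0\le\Xi^\eps-|\xi|^\eps\le\eps\Xi^\eps\log(\Xi/|\xi|)$ and
note that the logarithm is bounded in $L^2(-1,1)$ uniformly in $U$ and $w$.
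Since $\av s=0$, the second follows from the first when $|U|\le2w$. When
$|U|>2w$ it follows from $\bigl||\xi|^\eps-|U|^\eps\bigr|\le\eps w^\eps$.

\begin{proposition}\label{prop:sum}
If $\eps$ is sufficiently small, depending only on $\alpha$, then
\begin{equation}\label{eq:sum}
\cN\le C\bigl(\cF(0)+(1+T)E+\eps\cS\bigr),\qquad
\cS=\iint\frac{P\,\Xi^{q-1}}r .
\end{equation}
\end{proposition}

\begin{proof}
Take $\psi=|\xi|^q$, so that $C^{-1}\Xi^q\le h(\rho,U)\le\Xi^q$. By
\eqref{eq:avg}, and because $h_U(\rho,0)=0$,
\begin{equation}\label{eq:hess}
h_{UU}=(2+O(\eps))\Xi^\eps,\quad h_U=(2+O(\eps))\Xi^\eps U,\quad
|\rho h_{U\rho}|\le C\eps\,c\,w^\eps .
\end{equation}
Moreover,
\[
\av{\psi'-U\psi''}_+=q\av{|\xi|^\eps(sw-\eps U)}_+=O(\eps)\,\Xi^{q-1},
\]
and $Q=0$ at $r=R$ by symmetry. Let $I$ denote the left side of
\eqref{eq:euler}. We have shown that
$|I|\le C\eps\int P\,\Xi^{q-1}r^{-1}\dd x$.

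By \eqref{eq:UV},
\begin{align*}
\frac{\dd}{\dd t}\int\rho\bigl[h(\rho,U)+h(\rho,V)\bigr]\dd x
={}&2I+\int\mathcal V\,h_U(\rho,U)\dd x\\
&-\int\rho^2\bigl[h_\rho(\rho,V)-h_\rho(\rho,U)\bigr]\divg u\dd x\\
&-\int\bigl[h_U(\rho,V)-h_U(\rho,U)\bigr]P_r\dd x .
\end{align*}
The function $\varphi=h_U(\rho,U)$ vanishes at $r=R$. By \eqref{eq:hess} and
\eqref{eq:wr},
\[
\varphi_r=2\Xi^\eps U_r+O(\eps)\Xi^\eps(|U_r|+|w_r|).
\]
Thus \eqref{eq:weak} and \eqref{eq:coercive} give
\[
\int\mathcal V\varphi\dd x\le
-\frac{2(3\alpha-2)}\alpha\int\rho^\alpha\Xi^\eps|\nabla u|^2\dd x+C\eps\cD .
\]
The last bound in \eqref{eq:hess} is uniform in the velocity argument. With
\eqref{eq:wr}, it shows that the second line is at most
$C\eps\int\rho^\alpha w^\eps|w_r||\nabla u|\dd x\le C\eps\cD$.

Finally, at least half of the segment from $U$ to $V$ consists of points of
modulus at least $|U|/4$. The mean of $h_{UU}(\rho,\cdot)$ on this segment is
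therefore at least $C^{-1}\Xi^\eps$. By \eqref{eq:wr}, the third line is at most
$-C^{-1}\int\rho^\alpha\Xi^\eps w_r^2\dd x$. For small $\eps$ the terms
$C\eps\cD$ are absorbed, and integration in time proves \eqref{eq:sum}.
\end{proof}

\subsection{Entropies with a variable scale}

Let $\Psi\in C^2(\R)$. Let $B>0$ be locally Lipschitz on $(0,R]\times[0,T]$,
with $B(R,t)$ independent of $t$ and with the first derivatives of $\log B$
bounded by some multiple of $r^{-2}$. Put
\[
\psi=B^q\Psi(\xi/B),\qquad \Theta(\zeta)=q\Psi(\zeta)-\zeta\Psi'(\zeta),\qquad
\vartheta=B\partial_B\psi=B^q\Theta(\xi/B).
\]
Primes on $\psi$ and $\vartheta$ denote derivatives in $\xi$. Define
\begin{equation}\label{eq:R}
\cR=\frac{\dot B}B\rho\av\vartheta+\frac{B_r}BP\av{\vartheta'}_+
+\frac{2P}r\av{\psi'-U\psi''}_+ .
\end{equation}

\begin{lemma}\label{lem:scale}
Suppose that $|\Psi^{(j)}(\zeta)|\le C_1|\zeta|^{q-j}$ for $j=0,1,2$, and that
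\begin{equation}\label{eq:admissible}
\frac{r|B_r|}B\,|\av{\vartheta'}|\le C_1\Xi^\eps(\Xi+\tau w).
\end{equation}
Then $\bigl|\iint\cR\bigr|\le CC_1\cN$.
\end{lemma}

\begin{proof}
Put $\varphi=\av{\psi'}$. We repeat the derivation of \eqref{eq:euler}, keeping
the derivatives of $B$, and use \eqref{eq:weak}. This gives
\[
\frac{\dd}{\dd t}\int\rho\av\psi\dd x=\int\cR\dd x
-\int\rho^\alpha\mathcal B[U,\varphi]\dd x
+R^2\bigl(\rho^\alpha U_r\varphi-P\av{\psi'}_+\bigr)\big|_{r=R}.
\]
The integral being differentiated is bounded by $C_1\cF$. Also,
\[
|\varphi_r|+\frac{|\varphi|}r\le
CC_1\Xi^\eps\Bigl(|U_r|+|w_r|+\frac{\Xi+\tau w}r\Bigr).
\]
By \eqref{eq:hardy2}, the term containing $\mathcal B$ is at most
$CC_1(\cD+E)$ in absolute value.

At $r=R$ we have $U=0$, $\rho U_r=-\rho_t$, and $B$ is constant. There
$\varphi$ is a fixed function of $\rho$, bounded by $C_1w^{q-1}$. Hence
$R^2\rho^\alpha U_r\varphi$ is the time derivative of a function bounded by
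$CC_1E$. The remaining boundary term is bounded by $C_1E$. Integration over
$[0,T]$ proves the lemma.
\end{proof}

\section{A space-time estimate near the center}\label{sec:morawetz}

We now prove that $\cS\le C\cN$. Let $\kappa=\ell/(1+\ell)=2/(\gamma+1)$, so
that $2/5\le\kappa<1$. This exponent is chosen because
\begin{equation}\label{eq:kappa}
\tau\Bigl(\frac Y\Xi\Bigr)^\kappa=\Bigl(\frac{\tau w}\Xi\Bigr)^\kappa .
\end{equation}
We use four auxiliary integrals:
\begin{align*}
\cT_\eta&=\iint_{\{|U|\le(1-\eta)w\}}\frac{P\,\Xi^{q-1}}r,&
\cK&=\iint\frac{\rho Y^q(|U|+Y)}r,\\
\cE&=\iint\frac{\rho\,\Xi^{q+1-\kappa}Y^\kappa}r,&
\cP&=\iint_{\{\Xi\ge Y\}}\frac{\tau P\,\Xi^{q-1-\kappa}Y^\kappa}r .
\end{align*}
Recall that $P$ is a constant multiple of $\rho w^2$.

\subsection{The region of small velocity}

\begin{lemma}\label{lem:subsonic}
For $0<\eta<1$ we have $\cT_\eta\le C_\eta(\cN+\eps\cS)$.
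\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:scale} with $B=1$ and $\psi=\xi|\xi|^{q-1}$. By
\eqref{eq:avg},
\[
\cR=\frac{2qP}r\av{|\xi|^\eps(sw-\eps U)\sgn\xi}_+
=\frac{2qP}r\Bigl(\Xi^\eps w\av{s\sgn\xi}_++O(\eps)\Xi^{q-1}\Bigr).
\]
The average $\av{s\sgn\xi}_+$ equals $2\int_{|U|/w}^1s\,\omega_+\dd s$ if
$|U|\le w$, and vanishes otherwise. It is nonnegative, and it is at least
$C_\eta^{-1}$ on the set defining $\cT_\eta$. On that set $w\ge\Xi/2$, and the
lemma follows.
\end{proof}

\subsection{A slowly varying majorant}

\begin{lemma}\label{lem:majorant}
Let $n=q+1+\ell$. There is a locally Lipschitz function $B\ge Y$ on
$(0,\infty)\times[0,T]$ such that $B=Y$ for $r\ge R$, $r^{1/n}B$ is bounded,
\begin{equation}\label{eq:Bder}
\frac1n\le-\frac{rB_r}B\le3\theta,\qquad |B_t|\le\frac{B^2}r
\quad\text{almost everywhere},
\end{equation}
and
\begin{equation}\label{eq:Bint}
\iint\frac{\rho B^{q+1}}r\le C(\cN+\cK).
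\end{equation}
\end{lemma}

\begin{proof}
Define
\[
\frac1{Z(r,t)}=\inf_{0\le t'\le T}\Bigl(\frac1{Y(r,t')}+\frac{|t-t'|}r\Bigr),
\qquad
B(r,t)=\sup_{r'\ge r}\Bigl(\frac{r'}r\Bigr)^{1/n}Z(r',t).
\]
Then $B\ge Z\ge Y$. For $r\ge R$, $Y$ is a constant multiple of $r^{-3\theta}$,
and $1/n<3\theta$. Hence $B=Z=Y$ there, and $r^{1/n}B$ is bounded.

The function $r^{1/n}B$ is nonincreasing in $r$. The function $r^{3\theta}Z$ is
nondecreasing, because $r^{3\theta}Y$ is. Replacing $(r,r')$ by $(kr,kr')$ with
$k>1$ shows that $r^{3\theta}B$ is nondecreasing too. Finally, $1/B(r,\cdot)$ is
an infimum of functions with Lipschitz constant at most $1/r$. This proves
\eqref{eq:Bder}.

To prove \eqref{eq:Bint}, write $\rho r^2=(mr^3/3)_r$ and integrate by parts.
Since $m\le CB^\ell$, \eqref{eq:Bder} gives
\[
\int_0^R\rho B^{q+1}r\dd r\le C\int_0^\infty B^nr\dd r .
\]
The monotonicity of $r^{3\theta}Z$ implies
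$r'Z(r')^n\le C\int_{r'}^{2r'}Z^n\dd s$. Thus
$rB(r)^n\le C\int_r^\infty Z^n\dd s$, and
\begin{equation}\label{eq:BZ}
\int_0^R\rho B^{q+1}r\dd r\le C\int_0^\infty Z^nr\dd r .
\end{equation}

Now fix $r$ and regard $Y$ and $Z$ as functions of $t$. For $y>0$, the set
$\{Z>y\}$ lies within distance $r/y$ of $\{Y>y\}$. The number of components of
$\{Y>y\}$ is at most $\mathbf 1_{\{Y(r,0)>y\}}+\#\{t:Y(r,t)=y\}$. Therefore
\[
|\{Z>y\}|\le|\{Y>y\}|
+\frac{2r}y\Bigl(\mathbf 1_{\{Y(r,0)>y\}}+\#\{t:Y(r,t)=y\}\Bigr).
\]
Multiply by $ny^{n-1}$, integrate in $y$ and use the area formula. We find
\[
\int_0^TZ^n\dd t\le\int_0^TY^n\dd t+CrY(r,0)^{n-1}
+Cr\int_0^TY^{n-2}|Y_t|\dd t .
\]
By \eqref{eq:mean} and \eqref{eq:Y},
\[
Y^n\le CmY^{q+1},\qquad Y^{n-1}\le CmY^q,\qquad
rY^{n-2}|Y_t|\le C\rho|U|Y^q .
\]
Integrating against $r\dd r$ and using \eqref{eq:hardy1} and \eqref{eq:BZ}
proves \eqref{eq:Bint}.
\end{proof}

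\subsection{Amplitudes much larger than the mean}

\begin{proposition}\label{prop:thin}
We have $\cS+\cP\le C(\cN+\cK)$.
\end{proposition}

\begin{proof}
Take $\Psi(\zeta)=\zeta|\zeta|^{q-1}(1+\zeta^2)^{-\kappa/2}$. Then
\[
\Theta(\zeta)=\frac{\kappa\,\zeta|\zeta|^{q+1}}{(1+\zeta^2)^{1+\kappa/2}},
\qquad q-\kappa\le\frac{\zeta\Theta'}\Theta\le q+2 .
\]
Thus, for any $B$, the function $\vartheta$ is odd and increasing in $\xi$, and
\begin{equation}\label{eq:theta}
|\vartheta|\le|\xi|^{q-\kappa}B^\kappa,\qquad
0\le\vartheta'\le C\min\{|\xi|^{q-1},\,|\xi|^{q-1-\kappa}B^\kappa\}.
\end{equation}
For $|\xi|\ge B/2$, the quantities $|\vartheta|$ and $|\xi|\vartheta'$ are at
least $C^{-1}|\xi|^{q-\kappa}B^\kappa$. Moreover $|\xi|\ge\Xi/2$ on one of the
intervals $1/2\le\pm s\le1$. It follows that
\begin{equation}\label{eq:thetalower}
\av{\vartheta'}_+\ge C^{-1}\Xi^{q-1-\kappa}B^\kappa\qquad\text{if }\Xi\ge B .
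\end{equation}

Consider the flux $\Phi=\rho U\av\vartheta+P\av{\vartheta'}_+$. Both of its
terms are nonnegative. Suppose that $\Xi\ge B$. If $|U|\le w$, then
\eqref{eq:thetalower} bounds the second term from below by
$C^{-1}\rho\,\Xi^{q+1-\kappa}B^\kappa$. If $|U|>w$, then $\xi$ has the sign of
$U$ for all $s$, and the first term has the same lower bound. Therefore, at
every point,
\begin{equation}\label{eq:flux}
C^{-1}\rho\,\Xi^{q+1-\kappa}B^\kappa-C\rho B^{q+1}\le\Phi\le
C\rho\,\Xi^{q+1-\kappa}B^\kappa .
\end{equation}

\emph{Step 1.} Let $B$ be the majorant of Lemma \ref{lem:majorant}. Condition
\eqref{eq:admissible} follows from \eqref{eq:Bder} and \eqref{eq:theta}. By
\eqref{eq:R} and \eqref{eq:Bder},
\[
r\cR\le-\frac\Phi n+\rho\,\Xi^{q-\kappa}B^{1+\kappa}+CP\,\Xi^{q-1}.
\]
Using \eqref{eq:flux} and Young's inequality for the middle term, we obtain
\[
r\cR\le-C^{-1}\rho\,\Xi^{q+1-\kappa}B^\kappa+C\rho B^{q+1}+CP\,\Xi^{q-1}.
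\]
Since $B\ge Y$, Lemmas \ref{lem:scale} and \ref{lem:majorant} give
\begin{equation}\label{eq:E}
\cE\le C(\cN+\cK+\cS).
\end{equation}

\emph{Step 2.} Now let $B=Y$. By \eqref{eq:Y}, \eqref{eq:theta} and
\eqref{eq:kappa},
\[
\frac{r|Y_r|}Y|\av{\vartheta'}|\le
C\,\Xi^{q-1}\Bigl(1+\Bigl(\frac{\tau w}\Xi\Bigr)^\kappa\Bigr)
\le C\,\Xi^\eps(\Xi+\tau w),
\]
so \eqref{eq:admissible} holds again. This time
\[
r\cR=3\theta\tau P\av{\vartheta'}_+-3\theta\Phi+O(P\,\Xi^{q-1}).
\]
Lemma \ref{lem:scale}, \eqref{eq:thetalower}, \eqref{eq:flux} and
\eqref{eq:E} give
\begin{equation}\label{eq:P}
\cP\le C(\cN+\cE+\cS)\le C(\cN+\cK+\cS).
\end{equation}

\emph{Step 3.} Let $L>1$ and put $X=\tau w/\Xi$. If $X\ge L$, then $\tau>1$ and
so $\Xi\ge Y$. By \eqref{eq:kappa}, the integrand of $\cS$ is then at most
$L^{-\kappa}$ times that of $\cP$.

If $X<L$, then $w/\Xi=X^{1/(1+\ell)}(Y/\Xi)^\kappa\le L(Y/\Xi)^\kappa$, so that
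\[
P\,\Xi^{q-1}\le CL^2(Y/\Xi)^\kappa\,\rho\,\Xi^{q+1-\kappa}Y^\kappa .
\]
Where $(Y/\Xi)^\kappa\le L^{-3}$, this is at most
$CL^{-1}\rho\,\Xi^{q+1-\kappa}Y^\kappa$. Elsewhere $\Xi\le L^{3/\kappa}Y$, and
$P\,\Xi^{q-1}\le C_L\rho Y^{q+1}$. Altogether,
\[
\cS\le CL^{-\kappa}(\cP+\cE)+C_L\cK .
\]
Insert \eqref{eq:E} and \eqref{eq:P}, and fix $L$ so large that $\cS$ is
absorbed. This bounds $\cS$, and then \eqref{eq:P} bounds $\cP$.
\end{proof}

\subsection{Amplitudes comparable to the mean}

\begin{lemma}\label{lem:thick}
For every $\sigma>0$ there are $d_\sigma>0$ and $C_\sigma$ such that, if
$|\gamma-\gamma_*|\le d_\sigma$, then
\begin{equation}\label{eq:thick}
\cK\le\sigma(\cS+\cP)+C_\sigma(\cN+\eps\cS).
\end{equation}
\end{lemma}

\begin{proof}
Write $\cK=\cK_1+\cK_2$, where
\[
\cK_1=\iint\frac{\rho|U|Y^q}r,\qquad \cK_2=\iint\frac{\rho Y^{q+1}}r .
\]
By \eqref{eq:hardy1}, the set $\{\tau\le1/6\}$ contributes at most half of
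$\cK_2$. On its complement $Y\le Cw$. There, either $|U|\le w/2$, or else
$Y\le C|U|$. Hence
\begin{equation}\label{eq:K2}
\cK\le C(\cK_1+\cT_{1/2}).
\end{equation}

We estimate $\cK_1$ using two parameters, $L\ge2$ and $0<\eta\le1/(2L)$. Let
$\Psi$ be smooth, odd and nondecreasing, with $\Psi=0$ on $[0,\eta/2]$, $\Psi=1$
on $[\eta,\infty)$ and $\Psi'\le C/\eta$. Then $|\Theta|\le C$, and
$\Theta=q\sgn\zeta$ for $|\zeta|\ge\eta$. Take $B=Y$.

If $\av{\vartheta'}\neq0$, then $\eta/2\le|\xi|/Y\le\eta$ for some $s$. It
follows that $\eta Y/2\le\Xi\le2w+Y$. In particular $Y\le C_\eta\Xi$, and
$\Xi\le3w$ when $\tau\ge1$. Thus the hypotheses of Lemma \ref{lem:scale} hold
with a constant $C_\eta$.

By \eqref{eq:Y} and \eqref{eq:parts},
\begin{equation}\label{eq:Rthick}
\frac{r\cR}{\rho Y^q}=-3\theta U\av\Theta
+c\,\av{s\,[3\theta(\tau-1)\Theta+2\Psi]}-\frac{2cU}Y\av{s\Psi'},
\end{equation}
where $\Psi$, $\Psi'$ and $\Theta$ are evaluated at $\xi/Y$. The right side is
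even in $U$, so we assume $U\ge0$.

Let $\omega_*$ be the density $\omega$ for $\gamma=\gamma_*$. It is bounded,
because $\gamma_*\le3$. Once $L$ and $\eta$ are fixed, we take $\gamma$ so close
to $\gamma_*$ that $\|\omega-\omega_*\|_{L^1}\le\eta/L$. The last term in
\eqref{eq:Rthick} is then at most
\begin{equation}\label{eq:last}
2\theta UJ+\frac{CUw}{LY},\qquad
J=\int_{-1}^1\partial_s\bigl[\Psi(\xi/Y)\bigr]\,\omega_*\dd s\le C .
\end{equation}
Put $G=r\cR+\theta\rho UY^q$. We claim that, if $\eta$ is small in terms of $L$,
\begin{equation}\label{eq:G}
\begin{split}
G\le{}&\frac CL\Bigl(\rho Y^{q+1}+P\,\Xi^{q-1}
+\tau P\,\Xi^{q-1-\kappa}Y^\kappa\mathbf 1_{\{\Xi\ge Y\}}\Bigr)\\
&+C_LP\,\Xi^{q-1}\mathbf 1_{\{|U|\le(1-\eta L)w\}}.
\end{split}
\end{equation}

If $U\ge w+\eta Y$, then $\Psi=1$ and $\Theta=q$ for all $s$. Hence
$r\cR=-3\theta q\rho UY^q$ and $G\le0$.

Suppose from now on that $U<w+\eta Y$. The second term in \eqref{eq:last}
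contributes at most $CL^{-1}\rho(Y^{q+1}+w^{q+1})$ to $G$. This is allowed in
\eqref{eq:G}, so we omit it below. What remains satisfies
\begin{equation}\label{eq:crude}
G\le C\rho Y^q\bigl(U+(1+\tau)w\bigr).
\end{equation}
There are four cases.

\emph{(i) $w\le Y/L$.} Here $U\le2Y/L$ and $\tau\le1$. Thus \eqref{eq:crude}
gives $G\le CL^{-1}\rho Y^{q+1}$.

\emph{(ii) $w\ge LY$.} Here $w\le\Xi\le3w$ and $\tau\ge1$. Since
$q-\kappa\ge1$, \eqref{eq:crude} gives
\[
G\le C\tau\rho wY^q\le CL^{-1}\tau P\,\Xi^{q-1-\kappa}Y^\kappa .
\]

\emph{(iii) $Y/L<w<LY$ and $U\le(1-\eta L)w$.} Here \eqref{eq:crude} gives
$G\le C_LP\,\Xi^{q-1}$.

\emph{(iv) $Y/L<w<LY$ and $U>(1-\eta L)w$.} Now $\xi\ge\eta Y$ unless $s$ lies
in $I=(-1,-1+2\eta L)$, and $\int_I\omega\dd s\le C(\eta L)^{1/2}$. Hence
$\av\Theta-q$, $\av{s\Theta}$ and $\av{s\Psi}$ are all $O((\eta L)^{1/2})$. We
also have $J\le2\sup_I\omega_*\le1$ when $\eta L$ is small. Indeed,
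$\omega_*\equiv1/2$ if $\gamma_*=3$, while $\omega_*(s)\to0$ as $s\to-1$ if
$\gamma_*<3$. Since $w\le2U$ and $\tau\le L^\ell$, \eqref{eq:Rthick} yields
\[
G\le\rho UY^q\bigl(-3\theta q+2\theta+\theta+CL^\ell(\eta L)^{1/2}\bigr)\le0,
\]
provided $\eta$ is small in terms of $L$.

This proves \eqref{eq:G}. Divide it by $r$, integrate, and apply Lemma
\ref{lem:scale}. With \eqref{eq:K2} we obtain
\[
\cK\le\frac CL(\cK+\cS+\cP)+C_L\bigl(\cN+\cT_{\eta L}+\cT_{1/2}\bigr).
\]
Taking $L$ large and using Lemma \ref{lem:subsonic} proves \eqref{eq:thick}.
\end{proof}

\subsection{Higher integrability of the two velocities}

\begin{proposition}\label{prop:higher}
There exist $q\in(2,3)$ and $d>0$, depending only on $\alpha$, such that for
$|\gamma-\gamma_*|\le d$ and $0<T<T_*$,
\begin{equation}\label{eq:higher}
\sup_{0\le t\le T}\cF(t)+\int_0^T\cD(t)\dd t+\cS\le C\bigl(\cF(0)+(1+T)E\bigr).
\end{equation}
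\end{proposition}

\begin{proof}
Proposition \ref{prop:thin} and Lemma \ref{lem:thick} give
\[
\cS+\cP\le C\sigma(\cS+\cP)+C_\sigma(\cN+\eps\cS).
\]
Fix $\sigma$ so that $C\sigma\le1/4$. This determines $d$ and $C_\sigma$ in
terms of $\alpha$. If $C_\sigma\eps\le1/4$, then $\cS\le C\cN$. Insert this into
\eqref{eq:sum}, and fix $\eps>0$ so small that the resulting term $C\eps\cN$ is
absorbed. None of these choices depends on the data, on $R$ or on $T$.
\end{proof}

\section{Density bounds and continuation}\label{sec:density}

In this section $\gamma>1$ is arbitrary and we suppose that $T_*<\infty$.
Constants may now depend on the parameters, the data and $T_*$, but not on
$T<T_*$. With $g=\rho^{\gamma-\alpha}$, the equations \eqref{eq:UV} read
\begin{align}
\dot U&=\rho^{\alpha-1}\Bigl(U_{rr}+\frac{2U_r}r-\frac{2U}{r^2}\Bigr)
+(V-U)\Bigl(\alpha U_r-2(1-\alpha)\frac Ur-g\Bigr),\label{eq:Upar}\\
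\dot V&=g(U-V).\label{eq:Vtr}
\end{align}
At a nonzero spatial extremum of $V$ we have $V_t=\dot V$. Indeed, such a point
is not the center, and either $V_r=0$ there, or $r=R$ and $U=0$.

\subsection{Comparison for the two radial velocities}

The joint lower bound for $U$ and $V$ below follows \cite[Section 5]{HLM}. So
does the use of a power $r^b$ to cancel the term $VU/r$.

\begin{proposition}\label{prop:comparison}
Suppose that $\rho\le C_1r^{-\delta}$ on $(0,R]\times[0,T_*)$ for some
$0<\delta<\delta_*$. Then $\rho$, $\rho^{-1}$, $U$ and $V$ are bounded on
$[0,R]\times[0,T_*)$.
\end{proposition}

\begin{proof}
Put $N=\gamma+1-2\alpha$ and $\sigma=2-\delta N>0$. Then
$g=\rho^{\alpha-1}\rho^N$ and $\rho^Nr^2\le Cr^\sigma$. Since $g$ is bounded away
from the center, for every $k>0$ there is $C_k$ with
\begin{equation}\label{eq:g}
g\le k\rho^{\alpha-1}r^{-2}+C_k .
\end{equation}

\emph{The case $\alpha=1$.} Write \eqref{eq:g} with $k=1$ as
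$g\le r^{-2}+C_2$. Let $A(t)=A_0e^{(2C_2+1)t}$, where $A_0$ exceeds $|U|$ and
$|V|$ at $t=0$. Suppose that $\max\{|U|,|V|\}$ reaches $A$ for the first time.
If $|V|=A$ at the contact point, then \eqref{eq:Vtr} gives $|V|_t\le0<A'$. If
$|U|=A$, the point is interior, and \eqref{eq:Upar} gives
\[
|U|_t\le-\frac{2A}{r^2}+2gA\le2C_2A<A'.
\]
Both are impossible. Thus $U$, $V$ and $(\log\rho)_r=V-U$ are bounded. At each
time $\rho$ takes its conserved mean value somewhere, so $\log\rho$ is bounded.

\emph{The case $\alpha<1$.} Put $b=2(1-\alpha)/\alpha\in(0,1)$. Increasing
$\delta$ and $C_1$ if necessary, we may assume that $\sigma\le b$. Fix $T<T_*$,
let $H$ be the maximum of $\rho$ on $[0,R]\times[0,T]$, and define $r_*$ by
$H=C_1r_*^{-\delta}$. Since $H$ is at least the mean density, $r_*\le C$.
Moreover,
\begin{equation}\label{eq:rstar}
\rho\le C_1\max\{r,r_*\}^{-\delta}.
\end{equation}

By \eqref{eq:rstar}, we can choose $A=C(1+r_*H^{\gamma-\alpha})$ so that
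$rg\le2(1-\alpha)A$, and $U,V\ge-A$ at $t=0$. Suppose that $\min\{U,V\}$ first
touches $-A-\eta(1+t)$, where $\eta>0$. If the contact is made by $V$, then
$V_t=g(U-V)\ge0$. If it is made by $U$, then $U_r=0$, $U_{rr}\ge0$ and $V\ge U$.
The last factor in \eqref{eq:Upar} is then at least $2(1-\alpha)A/r-g\ge0$, so
$U_t\ge0$. Either conclusion contradicts contact with a strictly decreasing
barrier. Letting $\eta\to0$, we obtain
\begin{equation}\label{eq:lower}
U\ge-A,\qquad V\ge-A .
\end{equation}

The function $r^{-b}U$ vanishes at both endpoints. At a positive spatial
maximum of it, $U_r=bU/r$ and $U_{rr}\le b(b-1)U/r^2$. In particular,
$\alpha U_r-2(1-\alpha)U/r=0$. With $3k=(1-b)(2+b)$, \eqref{eq:Upar},
\eqref{eq:lower} and \eqref{eq:g} give at that point
\[
U_t\le-3k\rho^{\alpha-1}\frac U{r^2}+g(U+A)
\le C_kU+\frac{\rho^{\alpha-1}}{r^{2-b}}\bigl(A\rho^Nr^{2-b}-2k\,r^{-b}U\bigr).
\]
By \eqref{eq:rstar} and $\sigma\le b$, we have
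$\rho^Nr^{2-b}\le Cr_*^{\sigma-b}$. Hence $r^{-b}U$ cannot reach
$C'Ar_*^{\sigma-b}e^{(C_k+1)t}$ if $C'$ is large enough. Therefore
\begin{equation}\label{eq:upper}
U\le CAr_*^\sigma(r/r_*)^b .
\end{equation}

Let $L=2^{1/\delta}$ and suppose that $Lr_*\le R$. By \eqref{eq:lower} and
\eqref{eq:upper},
\[
(\log\rho)_r=\rho^{1-\alpha}(V-U)\ge-CH^{1-\alpha}A\qquad\text{for }r\le Lr_* .
\]
The maximum $H$ is attained at a radius at most $r_*$, while
$\rho(Lr_*,t)\le H/2$. Integrating between these two radii at the time of the
maximum, we find
\[
\log2\le CH^{1-\alpha}Ar_*\le C\bigl(r_*^{1-\delta(1-\alpha)}+r_*^\sigma\bigr).
\]
Here $\delta(1-\alpha)<1$, because $\delta<2/N$ and $N>2(1-\alpha)$. Thus
$r_*\ge C^{-1}$, and this also holds when $Lr_*>R$.

It follows that $H$ and $A$ are bounded independently of $T$. By
\eqref{eq:lower} and \eqref{eq:upper}, so is $U$. By \eqref{eq:Vtr}, so is $V$.
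Finally $(\rho^{\alpha-1})_r=(\alpha-1)(V-U)$ is bounded. Integrating from a
point where $\rho$ equals its mean gives the bound for $\rho^{-1}$.
\end{proof}

\subsection{Continuation}

\begin{lemma}\label{lem:continuation}
If $T_*<\infty$, then $\rho$, $\rho^{-1}$, $U$ and $V$ cannot all be bounded on
$[0,R]\times[0,T_*)$.
\end{lemma}

\begin{proof}
Suppose that they are bounded. Then so is $\nabla\rho=\rho^{2-\alpha}(v-u)$.
Since $\rho_t=-\divg(\rho u)$ with $\rho u$ bounded, $\rho$ is also uniformly
H\"older continuous in time. For spherically symmetric fields,
\[
u_t-\rho^{\alpha-1}\Delta u=f,\qquad v_t+u\cdot\nabla v=g(u-v),
\]
where $f$ is a smooth function of $(\rho,\nabla\rho,u,\nabla u)$ satisfying
$|f|\le C(1+|\nabla u|)$.

We apply the $L^p$ estimate for the Dirichlet problem with uniformly continuous
leading coefficient \cite[Chapter IV, Theorem 9.1]{LSU}, with $p=6$. It bounds
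$u_t$ and $\nabla^2u$ in $L^6(\Omega\times(0,T_*))$. Since $6>5$, $\nabla u$ is
bounded. The equation for $v$ then bounds $\nabla v$, and hence $\nabla^2\rho$,
in $L^\infty(0,T_*;L^6)$. Thus $\rho_t$ is bounded and
$\nabla\rho_t\in L^2(0,T_*;L^2)$.

Differentiation in time gives
\[
|u_{tt}-\rho^{\alpha-1}\Delta u_t|\le
C\bigl(1+|u_t|+|\nabla u_t|+|\nabla\rho_t|+|\Delta u|\bigr).
\]
Testing by $-\Delta u_t$ and using \eqref{eq:compat}, we bound $u_t$ in
$L^\infty(0,T_*;H^1_0)$. Elliptic regularity bounds $u$ first in $H^2$ and then
in $H^3$, uniformly in time. The equation for $v$ now bounds $v$ in $H^2$, and
so $\rho$ in $H^3$. Lemma \ref{lem:local}, applied at a time close to $T_*$,
extends the solution past $T_*$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $q=2+\eps$ and $d$ be given by Proposition \ref{prop:higher}. Since
$2\alpha-1>1-\alpha$,
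\[
\delta_q=\frac{1-\eps}{2\alpha-1-\eps(1-\alpha)}<\frac1{2\alpha-1}
=\frac2{\gamma_*+1-2\alpha}.
\]
We can therefore choose $\eps_0\in(0,d]$, depending only on $\alpha$, such that
$\delta_q<\delta_*$ for $\gamma_*\le\gamma<\gamma_*+\eps_0$.

Assume \eqref{eq:range} and suppose that $T_*<\infty$. If $\gamma<\gamma_*$,
Lemma \ref{lem:basic} gives $\rho\le Cr^{-\delta_2}$, and
$\delta_2=1/(2\alpha-1)<\delta_*$. If $\gamma\ge\gamma_*$, Proposition
\ref{prop:higher} and Lemma \ref{lem:basic} give $\rho\le Cr^{-\delta_q}$ on
$[0,T_*)$, with $\delta_q<\delta_*$. In both cases Proposition
\ref{prop:comparison} applies and contradicts Lemma \ref{lem:continuation}.
Hence $T_*=\infty$. Uniqueness follows from Lemma \ref{lem:local}.
\end{proof}

\end{document}
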